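# Inhibition of the Rayleigh–Taylor instability by a horizontal magnetic field: no-slip walls, infinite strips and sharp interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Jiang and Zhao proved that a horizontal magnetic field above a critical strength inhibits the Rayleigh–Taylor instability of a two-dimensional viscous non-resistive fluid in a periodic strip with slip walls. They left open the cases of no-slip walls and of the infinite strip. We settle both, with the sharp threshold. We also allow sheared fields and discontinuous densities, and we lower the regularity of the data from $H^3\times H^2$ to $H^{5/2+}\times H^{1/2+}$. In the periodic no-slip strip the velocity decays in $H^2$ at any rate below $t^{-5/4}$, an exponent that is optimal for the linearized problem.

## 1. Introduction

### 1.1 The problem

Let $I=(0,h)$. Let $\Omega$ be the periodic strip $(\mathbb R/2\pi L\mathbb Z)\times I$ or the infinite strip $\mathbb R\times I$. For constants $\mu,\lambda>0$ and $g\ge0$, consider

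$$
\begin{aligned}
&\rho_t+v\cdot\nabla\rho=0,\qquad M_t+v\cdot\nabla M=M\cdot\nabla v,\qquad \operatorname{div}v=\operatorname{div}M=0,\\
&\rho(v_t+v\cdot\nabla v)-\mu\Delta v+\nabla Q=\lambda M\cdot\nabla M-\rho ge_2 .
\end{aligned}\tag{1}
$$

We study the equilibria $(\rho,v,M)=(\bar\rho(x_2),0,m(x_2)e_1)$, assuming only

$$\bar\rho,\ m\in BV(I),\qquad \inf\bar\rho>0,\qquad \inf|m|>0 .$$

Put $\sigma=\lambda m^2$. As in [1], let $\zeta=y+\eta(y,t)$ be the flow map, labelled so that $\rho\circ\zeta=\bar\rho(y_2)$ and $M\circ\zeta=m(y_2)\partial_1\zeta$. These relations persist if they hold initially. Set

$$u=\eta_t,\qquad \mathcal A=\mathrm{Id}+\operatorname{cof}\nabla\eta,\qquad \Delta_{\mathcal A}=\operatorname{div}(\mathcal A^T\mathcal A\nabla\,\cdot\,).$$

Then (1) becomes

$$
\begin{aligned}
&\bar\rho\eta_{tt}-\mu\Delta_{\mathcal A}\eta_t-\sigma\partial_1^2\eta+\mathcal A\nabla Q=-g\bar\rho e_2,\\
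&\det(\mathrm{Id}+\nabla\eta)=1,\qquad (\eta,\eta_t)|_{t=0}=(\eta^0,u^0).
\end{aligned}\tag{2}
$$

We impose one of two boundary conditions.

* **(N)** No slip: $\eta=0$ on $\partial\Omega$.
* **(S)** Slip, as in [1]: $\eta_2=\partial_2\eta_1=0$ on $\partial\Omega$. In the periodic strip, (S) includes the normalization $\int_\Omega\bar\rho\eta_1=0$.

A vector field is *solenoidal* if it has zero divergence and zero normal trace. Data are *admissible* if $\eta^0$ satisfies the boundary condition, $\det(\mathrm{Id}+\nabla\eta^0)=1$, and $(\mathcal A^0)^Tu^0$ is solenoidal. In the periodic case (S) we also require $\int\bar\rho u_1^0=0$.

Let $\xi_*=1/L$ in the periodic strip and $\xi_*=0$ in the infinite strip. Define

$$
\mathcal R=\sup_{0\ne\psi\in H_0^1(I)}\frac{g\int_I|\psi|^2\,d\bar\rho}{\int_I\sigma\,(|\psi'|^2+\xi_*^2|\psi|^2)\,dy_2}.
$$

For constant $m$, a Fourier expansion of the stream function gives $\mathcal R=m_C^2/m^2$, where $m_C$ is the critical number of [1].

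### 1.2 Known results

Wang [2] proved linear stability above a critical horizontal field for two fluids in the infinite no-slip strip. He later proved nonlinear inhibition for fields transversal to the walls [3].

For horizontal fields in viscous fluids, the best nonlinear result I know is that of Jiang, Jiang and Zhao [1]. They assume a periodic strip, condition (S), constant $m$ and $\bar\rho\in C^2$. If $|m|>m_C$, small data in $H^3\times H^2$ give global solutions, bounded in that space, with $\|u(t)\|_{H^2}\lesssim t^{-3/2}$. If $|m|<m_C$, the equilibrium is unstable. They leave (N) for future work and conjecture inhibition in the infinite strip [1, Remark 1.1].

For homogeneous fluids without gravity, small global no-slip solutions were obtained in the infinite strip by Ren, Xiang and Zhang [4], and in the half-plane by Jin et al. [5]. Cai, Han and Zhao [6] recently treated smooth sheared fields for homogeneous fluids in domains without walls.

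### 1.3 New results

Let $\Xi$ be $L^{-1}\mathbb Z$ with counting measure or $\mathbb R$ with Lebesgue measure, and write $f(y)=\int_\Xi e^{i\xi y_1}\hat f(\xi,y_2)\,d\xi$. For functions on $I$, a frequency $\xi$, and $0<s<\frac12$, define

$$
|f|_0=\|f\|_{L^2},\qquad |f|_s=\langle\xi\rangle^s\|f\|_{L^2}+\|f\|_{B^s_{2,1}},\qquad |f|_{k+\theta}=\sum_{j=0}^k\langle\xi\rangle^{k-j}|f^{(j)}|_\theta ,
$$

where $k\in\mathbb N$ and $\theta\in\{0,s\}$. Let $X^a$ be the space with norm

$$\|f\|_{X^a}=\big\|\,|\hat f(\xi)|_a\big\|_{L^1\cap L^2(\Xi)}.$$

Then $X^{k+s}\subset H^k$ and $X^{1+s}\subset L^\infty$. By interpolation on $I$ and Cauchy–Schwarz in $\xi$, we have $H^\alpha\subset X^{k+s}$ whenever $\alpha>k+s+\frac12$.

**Theorem 1 (stability).** *Take either strip and either boundary condition, and assume $\mathcal R<1$. Fix $0<s<\frac12$. Fix $0\le\gamma<s/2$ in the periodic strip, and let $\gamma=0$ in the infinite strip. There are $\delta,C>0$ such that all admissible data with*

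$$\varepsilon:=\|\eta^0\|_{X^{2+s}}+\|u^0\|_{X^s}\le\delta$$

*generate a global solution of (2). It is unique in the class $\mathbb E_T$ of Section 2 for every $T$, and*

$$\sup_{t\ge0}\big(\|\eta\|_{X^{2+s}}+\|u\|_{X^s}\big)+\int_0^\infty\|u\|_{W^{1,\infty}}\,dt\le C\varepsilon. \tag{3}$$

*For almost every $t>0$,*

$$
\begin{aligned}
\|u\|_{H^2\cap W^{1,\infty}}+\|(u_t,\partial_1^2\eta)\|_{L^2}&\le C\varepsilon\, t^{-1-\gamma},\\
\|\partial_1\eta\|_{H^1\cap L^\infty}+\|\eta_2\|_{H^2\cap W^{1,\infty}}&\le C\varepsilon\, t^{-(1+\gamma)/2}.
\end{aligned}\tag{4}
$$

*Moreover $\eta(t)\to\eta_1^\infty(y_2)e_1$ in $X^{2+s}$, and $\eta_1^\infty=0$ in the infinite strip. The constants depend on the profiles only through upper bounds for their $BV$ norms and positive lower bounds for $\bar\rho$, $\sigma$ and $1-\mathcal R$.*

Thus smallness in $H^{5/2+\epsilon}\times H^{1/2+\epsilon}$ suffices. For periodic data in $H^3\times H^1$, every $\gamma<\frac14$ is allowed. Since $\nabla\eta$ stays uniformly small, $\zeta(t)$ is a diffeomorphism of $\overline\Omega$ and yields a solution of (1), in the distributional sense if the profiles jump.

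For example, let $m$ be constant and let $\bar\rho$ jump from $\rho_-$ to $\rho_+>\rho_-$ at height $h_0$ in the infinite strip. Then $\mathcal R<1$ reads

$$\lambda m^2>g(\rho_+-\rho_-)\,h_0(h-h_0)/h .$$

So Theorem 1 gives the nonlinear version of Wang's two-fluid stability result [2] when the two viscosities are equal.

The next two results show that the threshold and the decay exponent are sharp.

**Theorem 2 (instability).** *If $\mathcal R>1$, there is $\varepsilon_0>0$ with the following property. There are admissible data, arbitrarily small in $X^{2+s}\times X^s$, whose solutions reach norm at least $\varepsilon_0$ in that space.*

**Proposition 3 (the exponent $5/4$).** *Take the periodic strip, condition (N), smooth profiles and $\mathcal R<1$. The linearized problem has a solution with smooth data for which $\|u(t)\|_{H^2}=O(t^{-1-\beta})$ fails for every $\beta>\frac14$.*

In particular, the rate $t^{-3/2}$ of [1] fails for the linearized no-slip problem. We also give a statement in Eulerian variables.

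**Corollary 4.** *Take the periodic strip, $\bar\rho\in C^1(\bar I)$, $m\in C^3(\bar I)$ and $\mathcal R<1$. Let $v^0\in H^1_0$ and $M^0$ be solenoidal, with*

$$\|\rho^0-\bar\rho\|_{C^1}+\|v^0\|_{H^1}+\|M^0-me_1\|_{C^3}$$

*sufficiently small. Suppose that $M^0\cdot\nabla\rho^0=0$ and that $M^0$ is constant on each wall. Then (1) with $v|_{\partial\Omega}=0$ has a global solution converging uniformly to a nearby equilibrium $(\tilde\rho(x_2),0,\tilde m(x_2)e_1)$.*

Both side conditions are necessary for such convergence. The field is frozen on a no-slip wall, and the oscillation of $\rho$ along each field line is conserved.

We do not treat $\mathcal R=1$ or unequal viscosities. In the periodic slip case, we do not reproduce the $H^3$ bound, the faster decay or the $L^1$ form of instability that [1] obtains under its stronger hypotheses.

### 1.4 Method

The proof is a contraction argument based on maximal regularity in $L^1$ in time. This strategy comes from Da Prato–Grisvard [7] and, in Lagrangian form, from Danchin–Mucha [8]. For Lagrangian Besov estimates in non-resistive MHD, see Lin–Xu–Zhang [9]. Three observations make it work here.

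1. After multiplying (2) by $(\nabla\zeta)^T$, the gravity term is exactly linear.
2. At each horizontal frequency, the slow dynamics is governed, up to a lower-order term, by an operator that is self-adjoint for the potential energy.
3. For $s<\frac12$, the Besov space of that operator carries no tangential boundary condition. The nonlinear terms therefore need no compatibility at the walls.

## 2. Function spaces

All implicit constants are independent of $\xi$ and $T$. Put $s'=s-2\gamma>0$. Every spatial estimate stated for $s$ also holds for $s'$. Write $B^s=B^s_{2,1}(I)=(L^2,H^1)_{s,1}$.

We use standard real interpolation [10, Chapters 3 and 6]. The norm $|\cdot|_s$ is uniformly equivalent to the $(s,1)$ interpolation norm between $|\cdot|_0$ and $|\cdot|_1$. Also

$$
\langle\xi\rangle^s|f|_k\le|f|_{k+s}\lesssim\langle\xi\rangle^{s-1}|f|_{k+1},\qquad |f|_{1+s}^2\lesssim|f|_s|f|_{2+s}, \tag{5}
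$$

and $|f|_s\lesssim|f'|_s$ if $f(0)=0$. The $J$-method gives the following principle.

**(J)** Let $E_1\subset E_0$ and $F\subset F_0$ be continuously embedded Banach spaces, and let $U:E_0\to F_0$ be bounded and linear. If $\|Uf\|_F\le C\|f\|_{E_0}^{1-s}\|f\|_{E_1}^s$ on $E_1$, then $U:(E_0,E_1)_{s,1}\to F$ has norm at most $C_sC$.

**Multipliers.** If $c\in BV(I)$, then

$$|cf|_s\lesssim\|c\|_{BV}|f|_s. \tag{6}$$

To see this, take $f\in H^1$ and $\tau_0=\|f\|_{L^2}/\|f\|_{H^1}$. The difference of $cf$ with step $\tau$ has $L^2$ norm at most $C\|c\|_{BV}(\tau\|f'\|_{L^2}+\tau^{1/2}\|f\|_\infty)$. Hence this norm is at most $C\|c\|_{BV}\min\{1,(\tau/\tau_0)^{1/2}\}\|f\|_{L^2}$. Integrate against $\tau^{-1-s}d\tau$, use $s<\frac12$, and apply (J).

**Space-time norms.** For $0<T\le\infty$ and $k=0,1,2$, set

$$
\|f\|_{p,k}=\Big\|\ \big\|\,|\hat f|_{k+s}\big\|_{L^p((0,T),dt)}+\big\|\,|\hat f|_{k+s'}\big\|_{L^p((0,T),t^\gamma dt)}\Big\|_{L^1\cap L^2(\Xi)} .
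$$

Multiplication by an $H^1(I)$ function is bounded on $L^2$ and $H^1$, hence on $B^s$. Displaying the frequencies, we get

$$|f\tilde f|_{k+s,\,\xi+\xi'}\lesssim|f|_{1+s,\,\xi}\,|\tilde f|_{k+s,\,\xi'}$$

for $k=0$, and then for $k=1$ by the Leibniz rule. Hölder's inequality in $t$ and Young's inequality in $\xi$ give

$$
\|f\tilde f\|_{p,k}\lesssim\|f\|_{p_1,1}\|\tilde f\|_{p_2,k},\qquad k=0,1,\quad \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}. \tag{7}
$$

Likewise $X^{1+s}\cdot X^{k+s}\subset X^{k+s}$ for $k=0,1$.

Let $\mathbb E=\mathbb E_T$ be the Banach space of real vector fields that satisfy the boundary condition and have finite norm

$$
\|\eta\|_{\mathbb E}=\|\eta\|_{\infty,2}+\|\eta_t\|_{\infty,0}+\|\eta_t\|_{1,2}+\|\eta_{tt}\|_{1,0}+\|\partial_1^2\eta\|_{1,0}+\|\operatorname{div}\eta\|_{1,1}.
$$

For $\eta\in\mathbb E$, dominated convergence shows that $(\eta,\eta_t)$ is continuous in time with values in $X^{2+s}\times X^s$.

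Let $d=\operatorname{div}\eta$. The identity $\hat\eta_2'=\hat d-i\xi\hat\eta_1$, the Poincaré inequality for $\hat\eta_2$, and (5) yield

$$
\begin{aligned}
|\xi\hat\eta_2|_{1+s}&\lesssim\xi^2|\hat\eta|_s+|\hat d|_{1+s},\\
|\xi\hat\eta|_{1+s}^2+|\hat\eta_2|_{2+s}^2&\lesssim|\hat\eta|_{2+s}\big(\xi^2|\hat\eta|_s+|\hat d|_{1+s}\big).
\end{aligned}\tag{8}
$$

Consequently

$$\|\partial_1\eta_2\|_{1,1}+\|\partial_1\eta\|_{2,1}+\|\partial_2\eta_2\|_{2,1}\lesssim\|\eta\|_{\mathbb E}. \tag{9}$$

## 3. A divergence corrector

At frequency $\xi$, a field $w\in L^2(I)^2$ is solenoidal if $w_2\in H^1_0$ and $i\xi w_1+w_2'=0$. For $\xi\ne0$ this means $w=(\psi',-i\xi\psi)$ with $\psi\in H_0^1$. We need an explicit operator of Bogovskii type.

**Lemma 5.** *There is a linear map $F\mapsto r=\mathcal TF$ on $L^2(I)^2$ with the following properties.*

*(a) $F-r$ is solenoidal, $r_1$ vanishes near $\partial I$, and $|r|_a\lesssim|F|_a$ for $a=0,s,1$.*

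*(b) If $F_2\in H_0^1$ and $d=i\xi F_1+F_2'$, then*

$$|r|_{2+s}\lesssim|F|_s+|d|_{1+s},\qquad \xi^2|r|_s+|r_2|_{2+s}\lesssim|d|_{1+s}.$$

*(c) $\mathcal TF=0$ if $F$ is solenoidal.*

*Proof.* For $\xi=0$, take $r=(0,F_2)$.

For $\xi\ne0$, let $N=\lceil|\xi|\rceil\simeq\langle\xi\rangle$. Cover $\bar I$ by $N$ intervals $J_n\subset\bar I$ of length comparable to $1/N$, with bounded overlap. Choose a subordinate partition of unity $\theta_n$ with $|\theta_n'|\lesssim|\xi|$; when $N=1$, take $\theta_1=1$. Choose smooth $\chi_n$, compactly supported in the interior of $J_n$, with $\int\chi_n=1$ and $|\chi_n^{(k)}|\lesssim N^{k+1}$. These choices depend only on $N$.

Suppose that $f_n$ is supported in $J_n$, and put $c_n=\int f_n$ and $E^2=\sum|f_n|_0^2$. Each primitive $\int_0^y(f_n-c_n\chi_n)$ lies in $H^1_0(J_n)$. Cauchy–Schwarz on each $J_n$ therefore gives

$$
\Big|\sum c_n\chi_n\Big|_k\lesssim\langle\xi\rangle^kE,\qquad \Big|\sum\int_0^y(f_n-c_n\chi_n)\Big|_1\lesssim E. \tag{10}
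$$

Take $f_n=F_1\theta_n-F_2\theta_n'/(i\xi)$. Then $\sum f_n=F_1$ and $E\lesssim|F|_0$. Define

$$r_1=\sum c_n\chi_n,\qquad \Psi=\int_0^y(F_1-r_1),\qquad r_2=F_2+i\xi\Psi .$$

Then $F-r=(\Psi',-i\xi\Psi)$, and (a) follows from (10) and (5).

If $F_2\in H^1_0$, integration by parts gives $i\xi c_n=\int d\,\theta_n$, and $r_2=\int_0^y(d-i\xi r_1)$. This proves (c). Applying (10) also to the functions $d\,\theta_n$, we find

$$|r_1|_{k+s}\lesssim\langle\xi\rangle^{k+s}\min\{|F|_0,\ |d|_0/|\xi|\},\qquad |r_2|_1\lesssim|d|_0 .$$

Together with $r_2'=d-i\xi r_1$, these bounds give (b). ∎

We let $\mathcal T$ act on fields on $\Omega$ frequency by frequency. It preserves real fields, and $\Pi=\mathrm{Id}-\mathcal T$ is a projection onto solenoidal fields.

## 4. The linear problem

Define

$$\mathcal L_0w=\bar\rho w_{tt}-\mu\Delta w_t-\sigma\partial_1^2w,\qquad \mathcal Lw=\mathcal L_0w+g\bar\rho\nabla w_2 .$$

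Throughout this section $\mathcal R<1$. A star denotes complex conjugation.

### 4.1 Operators at a fixed frequency

Let $\mathsf H$ be the space of solenoidal fields at frequency $\xi$, with inner product $\langle w,v\rangle=\int\bar\rho\,w\cdot v^*$. If $\xi=0$ in case (S), we also impose $\int\bar\rho w_1=0$. Let $\mathsf V=\mathsf H\cap H_0^1$ in case (N), and $\mathsf V=\mathsf H\cap H^1$ in case (S). Define $\mathbb Pf\in\mathsf H$ by $\langle\mathbb Pf,v\rangle=\int f\cdot v^*$ for all $v\in\mathsf H$.

Let $A$ be the self-adjoint operator on $\mathsf H$ associated with the form

$$a(w,v)=\mu\int(w'\cdot v'^*+\xi^2w\cdot v^*),\qquad w,v\in\mathsf V .$$

For $\xi\neq0$ we have $\int w_1=0$ and $w_2(0)=0$. So the Poincaré inequality holds in every case, and $a(w,w)\simeq|w|_1^2$. In particular $A\gtrsim\langle\xi\rangle^2$.

For $\xi\ne0$, $w=(\psi',-i\xi\psi)$ and $v=(\varphi',-i\xi\varphi)$, define

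$$
k(w,v)=\langle Kw,v\rangle=\int\sigma w\cdot v^*-g\int\psi\varphi^*\,d\bar\rho=\int\sigma w\cdot v^*+g\int\bar\rho\,(\psi\varphi^*)' .
$$

This form is Hermitian. Since $|\xi|\ge\xi_*$,

$$(1-\mathcal R)\int\sigma|w|^2\le k(w,w)\lesssim|w|_0^2. \tag{11}$$

For $\xi=0$, set $K=\mathrm{Id}$. Testing $\mathcal Lw$ against $v$ shows that, for solenoidal $w\in\mathbb E$,

$$\mathbb P\widehat{\mathcal Lw}=\hat w_{tt}+A\hat w_t+\xi^2K\hat w. \tag{12}$$

Let $\mathsf Y=\mathsf H\cap B^s$, with norm $|\cdot|_s$.

**Lemma 6.** *The following hold uniformly in $\xi$.*

*(a) The maps $\mathbb P:B^s\to\mathsf Y$ and $K^{\pm1}:\mathsf Y\to\mathsf Y$ are bounded.*

*(b) $D(A)$ consists of the fields in $\mathsf H\cap H^2$ that satisfy the boundary condition, and $|Aw|_s\simeq|w|_{2+s}$ on $D(A)$.*

*(c) $\mathsf Y=(\mathsf H,\mathsf V)_{s,1}$, with equivalent norms.*

*Proof.* At $\xi=0$, the field $\mathbb Pf$ is $(f_1/\bar\rho,0)$, minus its weighted mean in case (S). Also $Aw=-\mu w''/\bar\rho$, with Dirichlet or Neumann conditions. So (a) and (b) follow from (6), and in proving them we may assume $\xi\ne0$.

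We use the following observation. If a distribution $F$ annihilates $(\varphi',-i\xi\varphi)^*$ for all $\varphi\in C_c^\infty(I)$, then

$$F_1'=i\xi F_2. \tag{13}$$

(a) Let $c\in\{\bar\rho,\sigma\}$. Suppose that $w\in\mathsf H$ and $\int(cw-f)\cdot v^*=0$ for all $v\in\mathsf H$. Taking $v=w$ gives $|w|_0\lesssim|f|_0$. By (13) and $w_2'=-i\xi w_1$,

$$|cw_1-f_1|_1+|w_2|_1\lesssim\langle\xi\rangle|f|_0 .$$

Since $1/c\in BV$, estimates (5) and (6) give $|w|_s\lesssim|f|_s$. The choice $c=\bar\rho$ proves the claim for $\mathbb P$.

Next, integration by parts gives $k(w,v)=\int(\sigma w+\ell(w)e_1)\cdot v^*$, where

$$\ell(w)=g\bar\rho\psi-g\int_0^y\bar\rho\psi',\qquad |\ell(w)|_s\lesssim\langle\xi\rangle^s|w|_0 .$$

Thus $Kw=\mathbb P(\sigma w+\ell(w)e_1)$, so $K$ is bounded on $\mathsf Y$. For $K^{-1}$, apply the preceding estimate with $c=\sigma$ and $f=\bar\rho Kw-\ell(w)e_1$, and use $|w|_0\lesssim|Kw|_0$ from (11).

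(b) Let $w\in D(A)$ and $f=\bar\rho Aw$. Testing with $w$ gives $\langle\xi\rangle|w|_1\lesssim|f|_0$. The distribution $F=f+\mu(w''-\xi^2w)$ satisfies (13). Since $w_2''=-i\xi w_1'$, we have $|F_2|_0\lesssim|f|_0$, and hence $|F_1'|_0\lesssim|\xi||f|_0$.

With $J_n$ and $\chi_n$ as in Lemma 5, the Poincaré inequality gives

$$\|F_1\|_{L^2(J_n)}\lesssim N^{-1}\|F_1'\|_{L^2(J_n)}+N^{-1/2}\Big|\int F_1\chi_n\Big| .$$

After one integration by parts, the last term is at most a constant times

$$\|f\|_{L^2(J_n)}+\xi^2\|w\|_{L^2(J_n)}+N\|w'\|_{L^2(J_n)}.$$

Summing squares yields $|F_1|_0\lesssim|f|_0$, and so $|F_1|_1\lesssim\langle\xi\rangle|f|_0$. The identities

$$\mu w_1''=F_1-f_1+\mu\xi^2w_1,\qquad w_2''=-i\xi w_1'$$

now give $|w|_2\lesssim|f|_0$. By (5) and (6), they then give $|w|_{2+s}\lesssim|f|_s\lesssim|Aw|_s$.

In case (S), integration by parts gives the natural boundary condition $w_1'=0$. Conversely, if $w\in\mathsf H\cap H^2$ satisfies the boundary condition, then $Aw=\mu\mathbb P(\xi^2w-w'')$. The reverse inequality follows from (a).

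(c) The inclusion $(\mathsf H,\mathsf V)_{s,1}\subset\mathsf Y$ is immediate. For the converse, let $0\ne w\in\mathsf H\cap H^1$ and put $\tau_0=|w|_0/|w|_1\le\langle\xi\rangle^{-1}$. Fix $\phi\in C_c^\infty([0,h))$ with $\phi(0)=0$ and $\phi'(0)=1$. For $\tau\le\tau_0$, set

$$\psi_\tau=\tau w_1(0)\phi(y/\tau)-\tau w_1(h)\phi((h-y)/\tau),\qquad b=(\psi_\tau',-i\xi\psi_\tau)$$

in case (N), and set $b=0$ in case (S). Then $w-b\in\mathsf V$ and

$$|b|_0+\tau|b|_1\lesssim\tau^{1/2}\|w\|_\infty\lesssim(\tau/\tau_0)^{1/2}|w|_0 .$$

The $K$-functional of the pair $(\mathsf H,\mathsf V)$ therefore satisfies $\mathcal K(\tau,w)\lesssim\min\{1,(\tau/\tau_0)^{1/2}\}|w|_0$. Since $s<\frac12$,

$$\|w\|_{(\mathsf H,\mathsf V)_{s,1}}\lesssim|w|_0^{1-s}|w|_1^s .$$

Now apply (J) to the projection $\Pi$, which is bounded for $|\cdot|_0$ and $|\cdot|_1$. If $\xi=0$ in case (S), follow $\Pi$ by subtraction of the weighted mean. ∎

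### 4.2 Maximal regularity

The operator $S=K^{-1}A$ satisfies $k(Sw,v)=a(w,v)$. It is therefore self-adjoint on $(\mathsf H,k)$, with the same form as $A$.

Let $E_j$, $j\in\mathbb Z$, be the spectral projections of either $A$ or $S$ onto $[4^j,4^{j+1})$. They vanish unless $2^j\gtrsim\langle\xi\rangle$. The spectral theorem and (11) give

$$\mathcal K(\tau,w)^2\simeq\sum_j\min\{1,2^j\tau\}^2|E_jw|_0^2 .$$

By Lemma 6(c), for **both** operators,

$$|w|_s\simeq\sum_j2^{js}|E_jw|_0 . \tag{14}$$

Write $[f]=\int_0^\infty(|f|_s+t^\gamma|f|_{s'})\,dt$.

**Lemma 7.** *Let $G=A$, or let $G=\xi^2S^{-1}$ with $\xi\ne0$. The mild solution of $z_t+Gz=f$ satisfies*

$$\sup_t|z|_s+[Gz]\lesssim|z(0)|_s+[f].$$

*Proof.* On the range of the corresponding $E_j$, the spectrum of $G$ lies in $[\omega_j,4\omega_j]$, where $\omega_j=4^j$ or $\omega_j=\xi^24^{-j-1}$. Hence

$$|E_jz(t)|_0\lesssim e^{-\omega_jt}|E_jz(0)|_0+\int_0^te^{-\omega_j(t-\tau)}|E_jf(\tau)|_0\,d\tau .$$

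Put $b_j=|E_jz(0)|_0+\int_0^\infty|E_jf|_0\,dt$. Using $t^\gamma\le(t-\tau)^\gamma+\tau^\gamma$, we obtain

$$
\begin{aligned}
\sup_t|E_jz|_0+\int_0^\infty|GE_jz|_0\,dt&\lesssim b_j,\\
\int_0^\infty t^\gamma|GE_jz|_0\,dt&\lesssim\omega_j^{-\gamma}b_j+\int_0^\infty t^\gamma|E_jf|_0\,dt .
\end{aligned}
$$

If $\gamma>0$, the strip is periodic and nonzero frequencies satisfy $|\xi|\ge1/L$. So $\omega_j^{-\gamma}\lesssim2^{2j\gamma}$ in every case. Multiply the two estimates by $2^{js}$ and $2^{js'}$ respectively, sum over $j$, and use (14). ∎

**Proposition 8.** *Let $Aw^0,w^1\in\mathsf Y$, and let $f$ take values in $\mathsf H$ with $[f]<\infty$. The problem*

$$w_{tt}+Aw_t+\xi^2Kw=f,\qquad (w,w_t)(0)=(w^0,w^1)$$

*has a unique solution, and*

$$\sup_t\big(|Aw|_s+|w_t|_s\big)+[Aw_t]+[w_{tt}]+\xi^2[w]\lesssim\mathcal D:=|Aw^0|_s+|w^1|_s+[f].$$

*Proof.* For $\xi=0$, apply Lemma 7 to $w_t$ and integrate in time.

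Let $\xi\ne0$. Introduce $u=w_t$ and $z=K^{-1}(u+Aw)$. The variable $z$ is an analogue of the effective velocity used for compressible flow. Then $w=S^{-1}z-A^{-1}u$, and the equation is equivalent to

$$u_t+Au=f-\xi^2Kw,\qquad z_t+\xi^2S^{-1}z=K^{-1}f+\xi^2A^{-1}u. \tag{15}$$

This system is a bounded perturbation of the one generated by $\operatorname{diag}(-A,0)$. It therefore generates an analytic semigroup on $\mathsf H^2$, and by Lemma 6 a strongly continuous semigroup on $\mathsf Y^2$. This gives existence and uniqueness. It remains to prove the uniform estimate.

*Step 1: decay in a weak norm.* Suppose $f=0$, and put $\mathcal D_0=|Aw^0|_0+|w^1|_0$. The energy $\langle u,u\rangle+\xi^2k(w,w)$ is nonincreasing, so $|u(t)|_0\lesssim\mathcal D_0$.

Let $P(\nu)=\nu^2+\nu A+\xi^2K$. For a unit vector $v\in D(A)$,

$$\langle P(\nu)v,v\rangle=\nu^2+\alpha\nu+\beta,\qquad \alpha\gtrsim\langle\xi\rangle^2,\quad \beta\simeq\xi^2 .$$

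In particular $\alpha\gtrsim\sqrt\beta$. The roots $\nu_\pm$ are either negative, or conjugate with modulus $\sqrt\beta$ and real part $-\alpha/2$. So they satisfy $|\arg\nu_\pm|\ge\frac\pi2+2\vartheta$ for some fixed $\vartheta>0$.

On the sector $\Sigma=\{|\arg\nu|\le\frac\pi2+\vartheta\}$ it follows that

$$|\langle P(\nu)v,v\rangle|\gtrsim(|\nu|+|\nu_+|)(|\nu|+|\nu_-|)\gtrsim|\nu|^2+\xi^2 .$$

Since $A$ has compact resolvent, $P(\nu)$ is invertible on $\Sigma\setminus\{0\}$, and $\|P(\nu)^{-1}\|\lesssim(|\nu|^2+\xi^2)^{-1}$. Also $|\xi||w^0|_0\lesssim\mathcal D_0$. Hence the Laplace transform

$$\tilde w(\nu)=P(\nu)^{-1}(w^1+Aw^0+\nu w^0)$$

extends analytically to $\Sigma\setminus\{0\}$, with $|\tilde w(\nu)|_0\lesssim\xi^{-2}\mathcal D_0$. Moving the inversion contour to $\partial\Sigma$ gives

$$u(t)=\frac1{2\pi i}\int_{\partial\Sigma}\nu e^{\nu t}\tilde w(\nu)\,d\nu,\qquad\text{so}\qquad \xi^2|u(t)|_0\lesssim t^{-2}\mathcal D_0 .$$

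Combine this with the energy bound. For general $f$, Duhamel's formula then yields

$$\frac{\xi^2}{\langle\xi\rangle^2}|u(t)|_0\lesssim\frac{\mathcal D_0}{(1+t)^2}+\int_0^t\frac{|f(\tau)|_0}{(1+t-\tau)^2}\,d\tau. \tag{16}$$

*Step 2: the full estimate.* By (14), $|A^{-1}u|_\theta\lesssim\langle\xi\rangle^{\theta-2}|u|_0$ for $\theta=s,s'$. Integrate (16) against $\langle\xi\rangle^sdt$ and against $\langle\xi\rangle^{s'}t^\gamma dt$. Since $\gamma<1$, we get

$$[\xi^2A^{-1}u]\lesssim\mathcal D .$$

Apply Lemmas 6(a) and 7 to the second equation in (15). This gives $\sup_t|z|_s+[\xi^2S^{-1}z]\lesssim\mathcal D$, and hence $\xi^2[w]\lesssim\mathcal D$.

The same lemmas, applied to the first equation, now give $\sup_t|u|_s+[Au]+[u_t]\lesssim\mathcal D$. Finally, $Aw=Kz-u$. ∎

Let $Z$ be the real Banach space of solenoidal pairs $x=(w^0,w^1)\in X^{2+s}\times X^s$ such that $w^0$ satisfies the boundary condition. In the periodic case (S) we also require $\int\bar\rho w^1_1=0$.

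Extend a forcing $f$ by zero beyond $T$, apply Proposition 8 to $\mathbb P\hat f$ at each frequency, and take the $L^1\cap L^2(\Xi)$ norm. Measurability in $\xi$ follows from Galerkin approximation of the stream function in a fixed basis. By (12) and Lemma 6, there is a unique solenoidal $w=\mathcal S(x,f)\in\mathbb E$ with initial data $x$ and $\mathbb P(\mathcal Lw-f)=0$. It satisfies

$$\|\mathcal S(x,f)\|_{\mathbb E}\lesssim\|x\|_Z+\|f\|_{1,0}. \tag{17}$$

## 5. Proof of Theorem 1

### 5.1 Removing the pressure

Let $\bar Q'=-g\bar\rho$ and $p=Q-\bar Q(y_2)$. When the determinant equals one, $\mathcal A^{-1}=(\mathrm{Id}+\nabla\eta)^T$. Multiplying the momentum equation by this matrix turns it into $\mathcal M(\eta)+\nabla p=0$, where

$$
\begin{aligned}
\mathcal M(\eta)&=(\mathrm{Id}+\nabla\eta)^T\big(\bar\rho\eta_{tt}-\mu\Delta_{\mathcal A}\eta_t-\sigma\partial_1^2\eta\big)+g\bar\rho\nabla\eta_2=\mathcal L\eta-\mathcal N(\eta),\\
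\mathcal N(\eta)&=\mu(\mathrm{Id}+\nabla\eta)^T(\Delta_{\mathcal A}-\Delta)\eta_t-(\nabla\eta)^T\mathcal L_0\eta .
\end{aligned}
$$

By (6), the norm $\|\eta\|_{\mathbb E}$ controls $\|\nabla\eta\|_{\infty,1}$, $\|\nabla\eta_t\|_{1,1}$ and $\|\mathcal L_0\eta\|_{1,0}$. So (7) shows that $\mathcal N$ is a sum of bounded multilinear maps, of degrees two, three and four, from $\mathbb E$ into the space with norm $\|\cdot\|_{1,0}$.

Every solution satisfies $\mathbb P\mathcal M(\eta)=0$. Conversely, suppose that $\eta\in\mathbb E$ is small, that $\det(\mathrm{Id}+\nabla\eta)=1$, and that $\mathbb P\mathcal M(\eta)=0$. By (13) and the description of the zero mode, there is a pressure $p$ with

$$\mathcal M(\eta)+\nabla p=c(t)\bar\rho e_1,$$

where $c=0$ except possibly in the periodic case (S).

In that case, multiply by $\mathcal A$ and integrate the first component over $\Omega$. The inertial term vanishes by the normalization. The other terms on the left integrate to zero by the Piola identity, since $\mathcal A_{12}=\mathcal A_{21}=\partial_2u_1=0$ on the walls. Hence $c\int\bar\rho(1+\partial_2\eta_2)=0$, and again $c=0$.

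### 5.2 The volume constraint

Put $\Gamma(a,b)=(\operatorname{cof}\nabla a)^Tb$. Its second component vanishes on the walls when $a_2$ and $b_2$ do. Its divergence is the symmetric form

$$D(a,b)=\partial_1a_1\,\partial_2b_2+\partial_2a_2\,\partial_1b_1-\partial_2a_1\,\partial_1b_2-\partial_1a_2\,\partial_2b_1 .$$

For such $a$ and $b$, Lemma 5(c) gives $\mathcal T\Gamma(a,b)=\mathcal T\Gamma(b,a)$.

**Lemma 9.** *For $a,b\in\mathbb E$, the field $r=\mathcal T\Gamma(a,b)$ belongs to $\mathbb E$, and*

$$\|r\|_{\mathbb E}+\|\mathcal Lr\|_{1,0}\lesssim\|a\|_{\mathbb E}\|b\|_{\mathbb E}.$$

*Proof.* The boundary condition and the normalization hold by the construction of $\mathcal T$.

By (9), the first two products in $D(a,b)$ have both factors in $L^2$ in time. The last two have one factor in $L^1$ and one in $L^\infty$. Thus (7) gives

$$\|D(a,b)\|_{1,1}\lesssim\|a\|_{\mathbb E}\|b\|_{\mathbb E}.$$

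Since $\operatorname{div}r=D(a,b)$, the second estimate of Lemma 5(b) now bounds $\|\operatorname{div}r\|_{1,1}$, $\|\partial_1^2r\|_{1,0}$ and $\|r_2\|_{1,2}$.

Apply the first estimate of Lemma 5(b) to $\Gamma(a,b)$ and to $\Gamma(a_t,b)+\Gamma(a,b_t)$. With (7), this bounds $\|r\|_{\infty,2}$ and $\|r_t\|_{1,2}$.

By symmetry,

$$
\begin{aligned}
r_t&=\mathcal T\big(\Gamma(b,a_t)+\Gamma(a,b_t)\big),\\
r_{tt}&=\mathcal T\big(\Gamma(b,a_{tt})+\Gamma(a,b_{tt})+2\Gamma(a_t,b_t)\big).
\end{aligned}
$$

No spatial derivative falls on the second argument of $\Gamma$. Hence Lemma 5(a) and (7) bound $\|r_t\|_{\infty,0}$ and $\|r_{tt}\|_{1,0}$. For the last term we use $\|\nabla a_t\|_{1,1}\|b_t\|_{\infty,0}$.

These bounds and (6) also control $\|\mathcal Lr\|_{1,0}$. ∎

Set $r(\eta)=-\frac12\mathcal T\Gamma(\eta,\eta)$. Since

$$\det(\mathrm{Id}+\nabla\eta)=1+\operatorname{div}\eta+\tfrac12D(\eta,\eta),$$

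the volume constraint says exactly that $\eta-r(\eta)$ is solenoidal. In that case $\eta-r(\eta)=\Pi\eta$.

In the same way, admissible data satisfy

$$\eta^0=\Pi\eta^0-\tfrac12\mathcal T\Gamma(\eta^0,\eta^0),\qquad u^0=\Pi u^0-\mathcal T\Gamma(\eta^0,u^0). \tag{18}$$

By Lemma 5 and the product estimates, $\mathcal T\Gamma$ is bounded on $X^{2+s}\times X^{2+s}\to X^{2+s}$ for fields tangent to the walls, and on $X^{2+s}\times X^s\to X^s$. Therefore **a small admissible pair is determined by its image under $\Pi$**.

### 5.3 Existence and uniqueness

Define

$$\mathcal Q(\eta)=r(\eta)+\mathcal S\big(0,\ \mathcal N(\eta)-\mathcal Lr(\eta)\big).$$

For $\eta\in\mathbb E$, the three conditions

$$\det(\mathrm{Id}+\nabla\eta)=1,\qquad \mathbb P(\mathcal M(\eta)-F)=0,\qquad (\Pi\eta,\Pi\eta_t)(0)=x$$

are together equivalent to

$$\eta=\mathcal S(x,F)+\mathcal Q(\eta). \tag{19}$$

We have $\mathcal Q(0)=0$. By (17), Section 5.1 and Lemma 9, on the unit ball of $\mathbb E$,

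$$\|\mathcal Q(\eta)-\mathcal Q(\tilde\eta)\|_{\mathbb E}\lesssim\big(\|\eta\|_{\mathbb E}+\|\tilde\eta\|_{\mathbb E}\big)\|\eta-\tilde\eta\|_{\mathbb E}. \tag{20}$$

Take $T=\infty$, $F=0$ and $x=(\Pi\eta^0,\Pi u^0)$. Lemma 5 gives $x\in Z$ and $\|x\|_Z\lesssim\varepsilon$. For small $\delta$, the contraction principle gives a solution of (19) with $\|\eta\|_{\mathbb E}\lesssim\varepsilon$. This implies (3).

Differentiating the constraint shows that $(\eta,\eta_t)(t)$ is admissible for almost every $t$, hence for every $t$ by continuity. Its initial value is small and has the same image under $\Pi$ as $(\eta^0,u^0)$, so the two coincide. By Section 5.1, $\eta$ solves (2).

Now let $\tilde\eta\in\mathbb E_T$ be any solution with the same data. The function $n(t)=\|\tilde\eta\|_{\mathbb E_t}$ is continuous, and $n(0+)\lesssim\varepsilon$. By (19), $n\lesssim\varepsilon+n^2+n^4$. A continuity argument gives $n\lesssim\varepsilon$, and (20) then gives $\tilde\eta=\eta$.

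Since $\|\eta_t\|_{1,2}<\infty$, $\eta(t)$ converges in $X^{2+s}$ to some $\eta^\infty$. The time integrability of $\xi^2\hat\eta$ and $\widehat{\operatorname{div}\eta}$ forces $\xi^2\hat\eta^\infty=0$ and $\operatorname{div}\eta^\infty=0$. Together with the boundary condition, this gives the stated form of the limit.

### 5.4 Decay

We use a finite-difference version of Angenent's parameter trick [11]. For $1<\kappa\le2$, let $\eta^\kappa(t)=\eta(\kappa t)$. Then $\|\eta^\kappa\|_{\mathbb E}\lesssim\varepsilon$ and $\mathbb P(\mathcal M(\eta^\kappa)-F_\kappa)=0$, where

$$F_\kappa(t)=\Big[(\mathrm{Id}+\nabla\eta)^T\big((\kappa^2-1)\bar\rho\eta_{tt}-(\kappa-1)\mu\Delta_{\mathcal A}\eta_t\big)\Big](\kappa t).$$

We have $\|F_\kappa\|_{1,0}\lesssim(\kappa-1)\varepsilon$, and the initial data of $\eta^\kappa$ are $(\eta^0,\kappa u^0)$. Subtract the identities (19) for $\eta^\kappa$ and $\eta$, and use (17) and (20). This gives

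$$\|\eta^\kappa-\eta\|_{\mathbb E}\lesssim(\kappa-1)\varepsilon. \tag{21}$$

For an integrable function $f$ on $(0,\infty)$ with values in a Banach space,

$$
\int_t^{\kappa t}\|f\|\,d\tau=\int_t^\infty\big(\|f(\tau)\|-\kappa\|f(\kappa\tau)\|\big)\,d\tau\le t^{-\gamma}\int_0^\infty\tau^\gamma\|f(\tau)-\kappa f(\kappa\tau)\|\,d\tau .
$$

Hence, for any sequence $\kappa_n\downarrow1$ and almost every $t$,

$$t^{1+\gamma}\|f(t)\|\le\liminf_{n\to\infty}\frac1{\kappa_n-1}\int_0^\infty\tau^\gamma\|f(\tau)-\kappa_nf(\kappa_n\tau)\|\,d\tau .$$

Apply this at each frequency to $u$, $u_t$, $\partial_1^2\eta$ and $\operatorname{div}\eta$. In each case, $\kappa f(\kappa\,\cdot)$ is the corresponding derivative of $\eta^\kappa$ multiplied by $1+O(\kappa-1)$. Fatou's lemma in $\xi$ and (21) give

$$\|u\|_{X^{2+s'}}+\|(u_t,\partial_1^2\eta)\|_{X^{s'}}+\|\operatorname{div}\eta\|_{X^{1+s'}}\lesssim\varepsilon t^{-1-\gamma}.$$

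The second line of (8), with $s'$ in place of $s$, and Cauchy–Schwarz in $\xi$ then give

$$\|\partial_1\eta\|_{X^{1+s'}}+\|\eta_2\|_{X^{2+s'}}\lesssim\varepsilon t^{-(1+\gamma)/2}.$$

These two bounds imply (4). Theorem 1 is proved. ∎

## 6. Sharpness

### Proof of Theorem 2

We use Henry's instability theorem [12, Theorem 5.1.5]:

> Let $\Phi$ be a continuous map from a neighbourhood of $0$ in a real Banach space into that space. Suppose $\Phi(x)=Ux+O(\|x\|^2)$, where $U$ is bounded and linear with spectral radius greater than one. Then there is $\varepsilon_1>0$ such that some arbitrarily small points have an iterate of norm at least $\varepsilon_1$.

Take $\gamma=0$. Estimate (17) holds for $\mathcal L_0$, because $\mathcal R=0$ when $g=0$. On a time interval $(0,T)$,

$$\|g\bar\rho\nabla w_2\|_{1,0}\lesssim T\|w\|_{\mathbb E}.$$

So a Neumann series gives (17) for $\mathcal L$ on a fixed short interval $(0,T)$, whatever the value of $\mathcal R$.

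For small $x\in Z$, the contraction argument of Section 5.3 now gives a solution of (2) on $[0,T]$ with

$$\eta=\mathcal S(x,0)+O(\|x\|_Z^2)\quad\text{in }\mathbb E_T,$$

depending continuously on $x$. Define $\Phi(x)=(\Pi\eta,\Pi\eta_t)(T)$. Then $\Phi(x)=Ux+O(\|x\|_Z^2)$, where $U$ is the time-$T$ map of the linear problem. By (18), the solutions belonging to successive small iterates join to form a solution of (2). It remains to show that $U$ has spectral radius greater than one.

Since $\mathcal R>1$, there are a real $\psi\in C_c^\infty(I)$ and a compact symmetric set $\Xi_0\subset\Xi\setminus\{0\}$ of positive measure such that $v_\xi=(\psi',-i\xi\psi)$ satisfies $k(v_\xi,v_\xi)<0$ on $\Xi_0$. For a small fixed $\nu>0$, it follows that

$$\langle P(\nu)v_\xi,v_\xi\rangle\le-c<0\qquad\text{on }\Xi_0 .$$

Take linear data $\hat w^0=1_{\Xi_0}v_\xi$ and $w^1=\nu w^0$. The function $W=e^{-\nu t}\hat w$ solves

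$$W_{tt}+(A+2\nu)W_t+P(\nu)W=0,\qquad W_t(0)=0 .$$

Its energy $\langle W_t,W_t\rangle+\langle P(\nu)W,W\rangle$ is nonincreasing, so it stays below $-c$ on $\Xi_0$. This energy is also at least $-C|W|_0^2$. Therefore $\|w(t)\|_{L^2}\gtrsim e^{\nu t}$, and the spectral radius of $U$ is at least $e^{\nu T}>1$. ∎

### Proof of Proposition 3

Fix a frequency $\xi\ne0$. Choose a smooth $z^0\in\mathsf H$ with $z_1^0(0)\ne0$. Take $w^0=A^{-1}Kz^0$ and $w^1=0$. These data are smooth and vanish on the walls. The corresponding real solution is $\operatorname{Re}(e^{i\xi y_1}w)$. By (15),

$$z(0)=z^0,\qquad z_t=-\xi^2w .$$

Suppose $\|w_t\|_{H^2}=O(t^{-1-\beta})$. We may assume $\frac14<\beta<1$. Since $w$ is integrable in time, its limit in $H^2$ is zero. Hence $\|w\|_{H^2}=O(t^{-\beta})$, and so $\|z\|_{L^2}=O(t^{-\beta})$.

The increment

$$z(t)-z(2t)=\xi^2\int_t^{2t}w\,d\tau$$

vanishes on $\partial I$. It is $O(t^{-\beta})$ in $L^2$ and $O(t^{1-\beta})$ in $H^2$. By the inequality $\|f\|_\infty\lesssim\|f\|_{L^2}^{3/4}\|f\|_{H^2}^{1/4}$, it is $O(t^{1/4-\beta})$ in $L^\infty$. Therefore the series

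$$z^0=\xi^2\int_0^1w\,d\tau+\sum_{n\ge0}\big(z(2^n)-z(2^{n+1})\big)$$

converges uniformly on $\bar I$. Every term vanishes on $\partial I$, which contradicts $z_1^0(0)\ne0$. ∎

## 7. Proof of Corollary 4

We use action–angle coordinates for the initial field; a related straightening appears in [6].

Write $M^0=(\partial_2\phi,-\partial_1\phi)$. Here $\phi\in C^4$ is periodic, constant on each wall, and $\partial_2\phi\ne0$. Its level sets are graphs. Label each one by its mean height $y_2\in[0,h]$, and write it as $x_2=Y(x_1,y_2)$. By the implicit function theorem, $Y$ is $C^4$-close to $y_2$. Write $\phi(x_1,Y)=\tilde\phi(y_2)$ and put $\tilde m=\tilde\phi'$. Define

$$y_1=\int_0^{x_1}\partial_{y_2}Y(x',y_2)\,dx' .$$

The horizontal mean of $\partial_{y_2}Y$ equals one. So $x\mapsto y$ is an area-preserving diffeomorphism of the periodic strip, $C^3$-close to the identity. Call its inverse $\zeta^0=y+\eta^0$.

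Differentiating $\phi(x_1,Y)=\tilde\phi(y_2)$ gives

$$M^0\circ\zeta^0=\tilde m\,\frac{(1,\partial_{x_1}Y)}{\partial_{y_2}Y}=\tilde m\,\partial_1\zeta^0 .$$

On each wall $M^0$ is constant, so $\partial_{y_2}Y$ is constant there and hence equal to one. Thus $\eta^0=0$ on $\partial\Omega$. The condition $M^0\cdot\nabla\rho^0=0$ gives $\rho^0\circ\zeta^0=\tilde\rho(y_2)$.

The profiles $(\tilde\rho,\tilde m)$ are $C^1$-close to $(\bar\rho,m)$. Their number $\mathcal R$ therefore stays uniformly below one, and Theorem 1 applies to them with uniform constants. The data $(\eta^0,v^0\circ\zeta^0)$ are admissible and small in $H^3\times H^1$.

The resulting global solution satisfies

$$\rho\circ\zeta=\tilde\rho(\zeta_2-\eta_2),\qquad M\circ\zeta=\tilde m(\zeta_2-\eta_2)\,(e_1+\partial_1\eta),\qquad v\circ\zeta=u .$$

Uniform convergence now follows from (4). ∎
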